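# The connected monodromy field of $y^2=x^m+1$ without absolute Hodge cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallese, Goodson and Lombardo showed that the connected monodromy field of the Jacobian of $y^2=x^m+1$ is generated by $\zeta_m$ and explicit products of Gamma values. Their proof uses higher-dimensional Fermat varieties and a reciprocity law of Deligne that rests on absolute Hodge cycles. We give a short proof, for all $m\ge3$, that uses neither. We prove the required reciprocity by a single summation by parts.

## 1. Introduction

### The theorem

Fix $m\ge 3$. Put $\zeta=e^{2\pi i/m}$ and $K=\mathbb Q(\zeta)\subset\overline{\mathbb Q}\subset\mathbb C$. Write $\langle x\rangle\in[0,1)$ for the fractional part of $x$, and $G_F$ for the absolute Galois group of $F$.

Let $C/\mathbb Q$ be the smooth projective curve $y^2=x^m+1$ and let $J_m$ be its Jacobian. Fix a prime $\ell$. Let $\mathcal G$ be the Zariski closure of the image of $G_{\mathbb Q}$ acting on the $\ell$-adic Tate module of $J_m$. The *connected monodromy field* $\mathbb Q(\varepsilon_{J_m})$ is the fixed field of the preimage of the identity component $\mathcal G^0$.

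Let $I=\{1,\dots,m-1\}\setminus\{m/2\}$, with indices read modulo $m$, and let $\alpha(x,y)=(\zeta x,y)$. The holomorphic forms $x^{j-1}dx/y$ for $0<j<m/2$, together with their conjugates, show that
$$H^1(C(\mathbb C),K)=\bigoplus_{j\in I}V_j,$$
where $V_j$ is a line on which $\alpha^*=\zeta^j$. It has Hodge type $(1,0)$ exactly when $j<m/2$.

The Mumford–Tate group $\mathrm{MT}(J_m)$ is diagonal in this decomposition (see §4). Let $x_j$ be the diagonal coordinates. Let $L\subset\mathbb Z^I$ be the lattice of all $d$ such that $f=\prod x_j^{d_j}$ is identically $1$ on $\mathrm{MT}(J_m)$. A *set of equations* for $\mathrm{MT}(J_m)$ is a set of such monomials that cuts out the group. Equivalently, their exponent vectors generate $L$.

Fix $\mu$ with $\mu^m=-4$, and put
$$\Gamma(f)=\prod_{j\in I}\Big[\Gamma\big(\tfrac jm\big)^2\,\Gamma\big(\langle\tfrac{-2j}m\rangle\big)\Big]^{d_j},\qquad \Omega(f)=\mu^{\sum_j jd_j}\,\Gamma(f).$$

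**Theorem** ([GGL]). *Let $f_1,\dots,f_N$ be a set of equations for $\mathrm{MT}(J_m)$. The numbers $\Gamma(f_1),\dots,\Gamma(f_N)$ are algebraic, and:*

**(A)** *for odd $m$, $\ \mathbb Q(\varepsilon_{J_m})=\mathbb Q\big(\zeta,\Gamma(f_1),\dots,\Gamma(f_N)\big)$;*

**(B)** *for every $m$, $\ \mathbb Q(\varepsilon_{J_m})=\mathbb Q\big(\zeta,\Omega(f_1),\dots,\Omega(f_N)\big)$.*

Part (A) is the main theorem of [GGL]. Part (B) also contains their theorem for even $m$ (see §5).

### Previous proofs

The proof in [GGL] uses the isogeny decomposition of $J_m$ and the Mumford–Tate conjecture for CM abelian varieties. It turns each equation into a Tate class on a power of $J_m$ and passes to a twist. It then embeds the class in the cohomology of a Fermat hypersurface, by a Galois-equivariant version of the Shioda–Katsura construction. Finally it applies Deligne's reciprocity law [De, Theorem 7.15], which expresses the Galois action on algebraic Gamma products through Gauss sums.

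One can shorten the geometric part by using Weil's Jacobi sums [We], or by computing periods on the curve. These are the shortest routes I know, but they leave the real difficulty inside Deligne's theorem that Hodge cycles on abelian varieties are absolutely Hodge.

The elementary results of Koblitz–Ogus [KO] and Kubert [Ku] yield the reciprocity law only up to sign, an ambiguity that goes back to Yamamoto [Ya]. That is not enough here, because the characters to be determined take only the values $\pm1$ (see §5).

### What is new

The new ingredient is an elementary proof of the reciprocity law **including its sign**, in the form of a congruence between Gamma values and factorials (Proposition 2). The theorem then follows by counting points on $C$.

The proof uses no absolute Hodge cycles, Fermat hypersurfaces, Tate classes, twists, isogeny decomposition or Mumford–Tate conjecture, and no result of [GGL]. Besides basic facts on curves and tori, it uses only these classical results:

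- the reflection and multiplication formulas for $\Gamma$;
- Dirichlet's theorem that $B_{1,\chi}\neq0$ for every odd primitive character $\chi$;
- a Jacobi sum $J(\chi,\chi')$ over $\mathbb F_p$ has absolute value $\sqrt p$ if $\chi,\chi',\chi\chi'$ are nontrivial;
- Kronecker's theorem that an algebraic integer whose conjugates all have absolute value $1$ is a root of unity;
- the Lefschetz trace formula for curves, and Chebotarev's density theorem.

Lemma 1 is known from [KO], [Ku] and Anderson [An], and Das [Da] used such relations to study Gamma products. I include a full proof. The argument of §3 borrows from Eisenstein's proof of quadratic reciprocity by sines, and from Kolyvagin's operator $\sum k\sigma^k$ on cyclotomic units. I know of no earlier elementary proof of Proposition 2, but I could not search the literature, and the attributions are from memory.

## 2. Balanced sums

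Let $M$ be the free abelian group on symbols $[x]$ for $x\in\mathbb Q/\mathbb Z$. For $c=\sum c(x)[x]$, put $\bar c=\sum c(x)[-x]$. Functions on $\mathbb Q/\mathbb Z$ are extended linearly to $M$. Let $M_n$ be the subgroup supported on $A_n=\frac1n\mathbb Z/\mathbb Z$. Define
$$T_n[x]=\sum_{ny=x}[y],\qquad \partial_q=T_q-1\quad(q\text{ prime}).$$
These operators commute with the bar, and $T_nT_{n'}=T_{nn'}$. The coefficient of $[0]$ in $\partial_qc$ is always zero.

Put $B(x)=\langle x\rangle-\frac12$ for $x\ne0$, and $B(0)=0$. This function is odd and satisfies $B(T_nc)=B(c)$.

Call $a\in M_m$ **balanced** if $a(0)=0$ and $\sum_x a(x)\langle tx\rangle=0$ for all $t\in(\mathbb Z/m)^\times$. Adding the conditions for $t=\pm1$ gives the first of the following identities, and the second follows:
$$\sum_x a(x)=0,\qquad \sum_x a(x)B(tx)=0\quad\text{for all }t\in(\mathbb Z/m)^\times.\tag{1}$$

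**Lemma 1.** *Let $a$ be balanced. There are $b_q\in M_{m/q}$ and $c_{qr}=-c_{rq}\in M$, indexed by the primes $q,r$ dividing $m$, such that*
$$a-\bar a=\sum_q\partial_qb_q,\qquad b_q+\bar b_q=\sum_r\partial_rc_{qr}.$$

*Proof.* **A basis.** Call a prime $q$ *bad* for $x\in\mathbb Q/\mathbb Z$ if the $q$-primary component of $x$ has fractional part at least $1-1/q$. Let $R$ be the set of $x$ with no bad prime. Then $|R\cap A_n|=\varphi(n)$. We claim that the elements
$$T_k[x]\qquad(k\mid n,\ x\in R\cap A_{n/k})$$
form a basis of $M_n$.

There are $\sum_{k\mid n}\varphi(n/k)=n$ of them, so it suffices to show that they span. If $q$ is bad for $x\in A_n$, then $q\mid n$ and
$$[x]=T_q[qx]-\sum_{j=1}^{q-1}[x+j/q].$$
Here $qx\in A_{n/q}$, and each $x+j/q$ has fewer bad primes than $x$. Induction on $n$, and then on the number of bad primes, proves the claim.

It follows that $M$ is a free module, with basis $R$, over the polynomial ring $\mathbb Z[T_2,T_3,T_5,\dots]=\mathbb Z[\partial_2,\partial_3,\partial_5,\dots]$. It also follows that $U=M_m/\sum_{q\mid m}\partial_qM_{m/q}$ is a free abelian group, because its relations merely identify basis vectors.

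**The first identity.** Since $U$ is free, it suffices to show that every homomorphism $\theta:U\to\mathbb C$ kills $a-\bar a$. Such a $\theta$ is a function on $A_m$ satisfying
$$\theta(qx)=\sum_{j=0}^{q-1}\theta(x+j/q)\qquad(q\mid m).\tag{2}$$
Decomposing under $(\mathbb Z/m)^\times$, we may assume that $\theta(tx)=\chi(t)\theta(x)$ for a character $\chi$. If $\chi$ is even there is nothing to prove. Let $\chi$ be odd, of conductor $n_0$.

We show that $\theta(1/n_0)=0$ forces $\theta=0$. If not, take $x$ of least order $n$ with $\theta(x)\neq0$. Then $\chi$ is trivial on the stabilizer of $x$, so $n_0\mid n$. Also $n\neq n_0$, since the elements of order $n_0$ form one orbit. Apply (2) with a prime $q\mid n/n_0$. The left side vanishes, as do the terms whose argument has order less than $n$. Every other argument is $tx$ with $t\equiv1\pmod{n/q}$, and so contributes $\theta(x)$. The term $j=0$ is of this kind. Hence $\theta(x)=0$, a contradiction.

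The function $\theta_\chi(x)=\sum_t\bar\chi(t)B(tx)$ satisfies (2), transforms by $\chi$, and has
$$\theta_\chi(1/n_0)=\frac{\varphi(m)}{\varphi(n_0)}B_{1,\bar\chi}\ne0.$$
So $\theta$ is a multiple of $\theta_\chi$, which kills $a$ and $\bar a$ by (1).

**The second identity.** Adding the first identity to its bar gives $\sum_q\partial_q(b_q+\bar b_q)=0$. In a polynomial ring, every relation $\sum_q\partial_qP_q=0$ among distinct variables $\partial_q$ has the form $P_q=\sum_r\partial_rP_{qr}$ with $P_{qr}=-P_{rq}$. (Set the last variable equal to zero and induct.) Apply this to each coordinate in the free module $M$. ∎

## 3. Gamma values and factorials

**Proposition 2.** *Let $a$ be balanced, and put $\Gamma_a=\prod_{x\neq0}\Gamma(\langle x\rangle)^{a(x)}$. Then $\Gamma_a^{4m}$ lies in $K^\times$ and is a unit at all primes not dividing $m$. For every prime $p\equiv1\pmod m$ and every prime $\mathfrak P$ of $\overline{\mathbb Q}$ above $p$,*
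$$\Gamma_a^{\,p-1}\equiv\prod_{x}\Big(\big((p-1)\langle x\rangle\big)!\Big)^{a(x)}\pmod{\mathfrak P}.$$

*Proof.* Take $b_q$ and $c_{qr}$ from Lemma 1. We construct one algebraic number and reduce it modulo $\mathfrak P$ in two ways. Real powers of positive numbers are always taken positive.

**Step 1: a closed formula for $\Gamma_a$.** For $x\neq0$ in $\mathbb Q/\mathbb Z$, put
$$s(x)=\log|2\sin\pi x|,\qquad\lambda(x)=s(x)+\pi iB(x),$$
so that $e^{\lambda(x)}=1-e^{2\pi ix}$. Put $s(0)=\lambda(0)=0$. The factorization of $1-z^n$ and the properties of $B$ give
$$\lambda(-x)=\overline{\lambda(x)},\qquad\sum_{ny=x}\lambda(y)=\begin{cases}\lambda(x)&x\neq0,\\ \log n&x=0.\end{cases}\tag{3}$$
In the second identity of Lemma 1, first take the coefficient of $[0]$, and then apply $\lambda$. This gives
$$b_q(0)=0,\qquad e^{s(b_q)}=\prod_r(\sqrt r\,)^{c_{qr}(0)}.\tag{4}$$

For $x\ne0$ put $\gamma(x)=\log\big(\Gamma(\langle x\rangle)/\sqrt{2\pi}\big)$. The reflection and multiplication formulas read
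$$\gamma(x)+\gamma(-x)=-s(x),\qquad\gamma(\partial_q[x])=-B(x)\log q.$$
By (1), $\gamma(a)=\log\Gamma_a$. Applying $\gamma$ to $2a=(a+\bar a)+\sum_q\partial_qb_q$ therefore gives
$$\Gamma_a^{-2}=e^{s(a)}\prod_qq^{B(b_q)}.\tag{5}$$
Since $B(a)=0$, we have $e^{s(a)}=\prod_{x\ne0}(1-e^{2\pi ix})^{a(x)}$. Also $2mB(b_q)\in\mathbb Z$. This proves the first assertion.

**Step 2: shifting by points of order $p$.** All congruences are now modulo $\mathfrak P$. Put $h=(p-1)/2$ and $\xi=e^{\pi i/(p-1)}$. The reduction of $\xi$ has order $2(p-1)$, so $\xi^2\equiv g$ for a primitive root $g$ modulo $p$. Since $(\sqrt q\,)^{2(p-1)}\equiv1$, we can choose integers $u_q\ge1$ with
$$\sqrt q\equiv\xi^{u_q},\qquad\text{and hence}\qquad q\equiv g^{u_q}.$$

For $c\in M_m$ with $c(0)=0$, and for $k$ modulo $p-1$, define
$$\lambda_k(c)=\sum_xc(x)\,\lambda\big(x-g^k/p\big).$$
These sums have four properties:

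- **(a)** $\lambda_k(T_qc)=\lambda_{k+u_q}(c)$ if $c\in M_{m/q}$. This follows from (3) and $q\equiv g^{u_q}$.
- **(b)** $\lambda_{k+h}(\bar c)=\overline{\lambda_k(c)}$. This follows from (3) and $g^h\equiv-1$.
- **(c)** $\sum_{k\bmod(p-1)}\lambda_k(c)=0$. Indeed, for $0\ne x\in A_m$, (3) gives $\sum_k\lambda(x-g^k/p)=\lambda(px)-\lambda(x)$, and $px=x$.
- **(d)** $e^{\lambda_k(c)}\equiv e^{\lambda(c)}$. Indeed, $p$-th roots of unity are congruent to $1$, and $1-e^{2\pi ix}$ is a $\mathfrak P$-unit for $0\neq x\in A_m$.

**Step 3: summation by parts.** Define
$$W_k=\sum_{j=h}^{2h-1}\lambda_{k+j}(\bar a)+\sum_q\sum_{j=0}^{u_q-1}\lambda_{k+j}(b_q).$$
The differences telescope. By (a), Lemma 1 and (b),
$$W_{k+1}-W_k=\lambda_k(\bar a)-\lambda_{k+h}(\bar a)+\lambda_k(a-\bar a)=\lambda_k(a)-\overline{\lambda_k(a)}=2\pi i\,E_k,$$
where $E_k=\sum_xa(x)B(x-g^k/p)$. The sequence $W_k$ has period $p-1$, and its sum over a period is zero by (c). Therefore
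$$2\pi i\sum_{k=0}^{p-2}kE_k=\sum_{k=0}^{p-2}k(W_{k+1}-W_k)=(p-1)W_0.\tag{6}$$

**Step 4: the first reduction of $e^{W_0}$.** Let $n\in\{1,\dots,p-1\}$ be congruent to $g^k$. For $0\neq x\in A_m$,
$$B(x-n/p)=\langle x\rangle-\frac np+\frac12-\begin{cases}1&\text{if }n\le(p-1)\langle x\rangle,\\0&\text{otherwise.}\end{cases}$$
Since $\sum a(x)=\sum a(x)\langle x\rangle=0$, we get
$$E_k=-\sum_{x:\ n\le(p-1)\langle x\rangle}a(x)\in\mathbb Z.$$
So (6) gives
$$e^{W_0}=\xi^{2\sum kE_k}\equiv\prod_{k=0}^{p-2}(g^k)^{E_k}\equiv\prod_x\Big(\big((p-1)\langle x\rangle\big)!\Big)^{-a(x)}.\tag{7}$$

**Step 5: the second reduction of $e^{W_0}$.** Apply (d) to the definition of $W_0$. Since $\lambda(\bar a)=s(a)$,
$$e^{W_0}\equiv e^{hs(a)}\cdot\prod_qe^{u_qs(b_q)}\cdot\prod_qe^{\pi iu_qB(b_q)}.$$
By (4), the middle factor is congruent to $\xi^{\sum_{q,r}u_qu_rc_{qr}(0)}$. This equals $1$, because $c_{qr}=-c_{rq}$.

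In the last factor, $(p-1)B(b_q)$ is an integer, so
$$e^{\pi iu_qB(b_q)}=(\xi^{u_q})^{(p-1)B(b_q)}\equiv(\sqrt q\,)^{(p-1)B(b_q)}=q^{hB(b_q)}.$$
Thus $e^{W_0}$ is congruent to the $h$-th power of the right side of (5), which is $\Gamma_a^{-(p-1)}$. Comparing with (7) finishes the proof. ∎

## 4. Proof of the theorem

For $j\in I$, put $\delta(j)=1$ if $j<m/2$ and $\delta(j)=0$ otherwise. The letter $t$ ranges over $(\mathbb Z/m)^\times$.

**Step 1: the lattice $L$.** Consider the cocharacters $\nu_t(z)=\operatorname{diag}(z^{\delta(tj)})_{j\in I}$. By definition, $\mathrm{MT}(J_m)$ is the smallest $\mathbb Q$-group containing the images of $\nu_1$ and $\nu_{-1}$, which define the Hodge decomposition. The group $\operatorname{Gal}(K/\mathbb Q)$ permutes the lines $V_j$ by $j\mapsto tj$, so it permutes the $\nu_t$ transitively. Hence $\mathrm{MT}(J_m)$ is the diagonal torus generated by the images of all the $\nu_t$, and
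$$L=\Big\{d\in\mathbb Z^I:\ \sum_jd_j\,\delta(tj)=0\ \text{ for all }t\Big\}.\tag{8}$$

Let $d\in L$ and $f=\prod x_j^{d_j}$. Adding the conditions for $t=\pm1$ gives $\sum d_j=0$. Since $2\langle j/m\rangle+\langle-2j/m\rangle=2-\delta(j)$, the element
$$a=\sum_jd_j\big(2[j/m]+[-2j/m]\big)$$
is balanced, and $\Gamma_a=\Gamma(f)$. By Proposition 2, $\Gamma(f)$ is algebraic, and $\Omega(f)^{4m}$ lies in $K^\times$ and is a unit away from $2m$.

Suppose $m$ is odd, and put $w(t)=\sum_jd_j\langle tj/m\rangle$. The identity $\langle2j/m\rangle=2\langle j/m\rangle-1+\delta(j)$ gives $w(2t)=2w(t)$. Since $2$ has finite order modulo $m$, this forces $w=0$. Hence $\sum jd_j=0$ and $\Omega(f)=\Gamma(f)$. So (A) is a special case of (B).

**Step 2: Frobenius eigenvalues.** Fix an embedding $\overline{\mathbb Q}\hookrightarrow\overline{\mathbb Q}_\ell$. Dualizing and extending scalars do not change the preimage of $\mathcal G^0$, so we work on $H^1_{\text{ét}}(C_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)$. The group $G_K$ commutes with $\alpha^*$, so it acts on the $\zeta^j$-eigenline by a character $\psi_j$.

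Let $p\equiv1\pmod m$ be a prime other than $\ell$. The curve $C$ has good reduction at $p$. Let $\mathfrak P$ lie above $p$, let $\sigma\in G_K$ be an arithmetic Frobenius at $\mathfrak P$, and put $\tau_j=\psi_j(\sigma)^{-1}$. Let $\omega$ be the character of $\mathbb F_p^\times$ of order $m$ with $\omega(u)\equiv u^{(p-1)/m}\pmod{\mathfrak P}$.

Let $F$ be the Frobenius morphism of the reduced curve. We count the fixed points of $\alpha^{-k}F$. Those with $x\neq0,\infty$ are the points with $y\in\mathbb F_p$ for which $u=x^m$ satisfies $\omega(u)=\zeta^k$. The number with $x\in\{0,\infty\}$ is $\kappa_k=3$ for odd $m$, and $\kappa_k=3+(-1)^k$ for even $m$. The trace formula gives
$$p+1-\sum_{j\in I}\zeta^{-jk}\tau_j=\kappa_k+m\sum_{\omega(u)=\zeta^k}\Big(1+\Big(\frac{1+u}p\Big)\Big).$$
Fourier inversion in $k$ yields, for $j\in I$,
$$\tau_j=-\sum_{u\in\mathbb F_p^\times}\omega(u)^j\Big(\frac{1+u}p\Big)\in\mathbb Z[\zeta].\tag{9}$$
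Up to sign this is a Jacobi sum, so $\tau_j\tau_{-j}=|\tau_j|^2=p$. The automorphism $\zeta\mapsto\zeta^t$ sends $\tau_j$ to $\tau_{tj}$.

**Step 3: reduction modulo $\mathfrak P$.** Put $h=(p-1)/2$ and
$$n_j=(p-1)\langle j/m\rangle,\qquad Q_j=(-4)^{n_j}\,(n_j!)^2\,n_{-2j}!.$$
We claim that
$$\tau_j/(-p)^{\delta(j)}\equiv Q_j\not\equiv0\pmod{\mathfrak P}.\tag{10}$$
We use Wilson's theorem in the form $n!\,(p-1-n)!\equiv(-1)^{n+1}$.

Suppose $j>m/2$. Put $n=p-1-n_j$, so that $n<h$ and $2n=n_{-2j}$. Expanding $(1+u)^h$ and summing over $u$ gives
$$\tau_j\equiv-\sum_{u\ne0}u^{n_j}(1+u)^h\equiv\binom hn\equiv\binom{-1/2}{n}=(-4)^{-n}\frac{(2n)!}{(n!)^2}\equiv Q_j.$$
Suppose $j<m/2$. Since $n_{2j}$ is even, Wilson's theorem gives $Q_jQ_{-j}\equiv-1$. Hence $\tau_j/(-p)=-1/\tau_{-j}\equiv Q_j$. This proves (10).

For $d\in\mathbb Z^I$ put $\tau^d=\prod\tau_j^{d_j}$. Then
$$\tau^d\text{ is a root of unity}\iff d\in L.\tag{11}$$
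Indeed, by (10) the conjugates of $\tau^d$ have $\mathfrak P$-adic valuations $\sum_jd_j\delta(tj)$. By (8), $\tau^d$ is therefore a unit at all primes above $p$ exactly when $d\in L$. It is always a unit at the other primes, since $\tau_j\mid p$. If $d\in L$, all its conjugates have absolute value $p^{\sum d_j/2}=1$, and Kronecker's theorem applies.

**Step 4: the Galois action on $\Omega(f)$.** Write $\psi^d=\prod\psi_j^{d_j}$. Let $d\in L$ and $f=\prod x_j^{d_j}$. By (8), (10) and Proposition 2,
$$\psi^d(\sigma)^{-1}=\tau^d\equiv\prod_jQ_j^{d_j}\equiv\Omega(f)^{p-1}\equiv\frac{\sigma\,\Omega(f)}{\Omega(f)}\pmod{\mathfrak P}.$$
Both ends are $4m$-th roots of unity, by (11) and Step 1. Since $p\nmid4m$, they are equal.

As $p$ and $\mathfrak P$ vary, these Frobenius elements are dense in $G_K$ by Chebotarev's theorem. By continuity,
$$\psi^d(\sigma)^{-1}=\frac{\sigma\,\Omega(f)}{\Omega(f)}\qquad\text{for all }\sigma\in G_K.\tag{12}$$
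In particular, $\psi^d$ has finite order if $d\in L$. By (11), it has infinite order if $d\notin L$.

**Step 5: the identity component.** Let $D$ be the Zariski closure of the image of $G_K$. It is diagonal and has finite index in $\mathcal G$, so $D^0=\mathcal G^0$.

A monomial $\prod x_j^{d_j}$ is trivial on $D^0$ exactly when it takes finitely many values on $D$. This happens exactly when $\psi^d$ has finite order, that is, when $d\in L$. A closed subgroup of a torus is cut out by the characters that are trivial on it. So $\mathcal G^0$ is the diagonal group defined by $f_1=\dots=f_N=1$.

By (12), an element of $G_K$ therefore maps into $\mathcal G^0$ if and only if it fixes $\Omega(f_1),\dots,\Omega(f_N)$.

Finally, suppose $\sigma\in G_{\mathbb Q}$ maps into $\mathcal G^0$. Then it acts diagonally, so it commutes with $\alpha^*$. But if $\sigma\zeta=\zeta^t$, it conjugates $\alpha^*$ to $(\alpha^*)^t$. Since $\alpha^*$ has order $m$, we get $t=1$, so $\sigma\in G_K$.

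The preimage of $\mathcal G^0$ is thus the absolute Galois group of $K(\Omega(f_1),\dots,\Omega(f_N))$. This proves (B), and with it (A). ∎

## 5. Remarks

**The normalization for even $m$.** In their theorem for even $m$, the authors of [GGL] add the same even integer to every $d_j$ and divide by a power of $2\pi i$. This multiplies $\Omega(f)$ by an integer power of
$$\prod_{j\in I}\frac{\mu^{2j}\,\Gamma(j/m)^4\,\Gamma(\langle-2j/m\rangle)^2}{(2\pi i)^3}=\prod_{0<j<m/2}\frac{-1}{4\sin^4(\pi j/m)\sin^2(2\pi j/m)}\in K^\times.$$
So their generators give the same field as those in (B).

**The extension $\mathbb Q(\varepsilon_{J_m})/K$ is multiquadratic.** This further theorem of [GGL] also follows. Since $\sum_u\omega(u)^j=0$, formula (9) gives $\tau_j\equiv\omega(-1)^j\equiv1\pmod2$. A root of unity congruent to $1$ modulo $2$ is $\pm1$. Hence $\psi^d$ takes values in $\{\pm1\}$ for $d\in L$, and (12) gives $\Omega(f)^2\in K$.

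**A numerical check.** Take $m=15$, $p=31$ and $f=x_{10}x_{12}/(x_8x_{14})$. Step 3 of §4 gives
$$\tau^d\equiv\frac{\binom{15}{10}\binom{15}{6}}{\binom{15}{14}\binom{15}{2}}\equiv-1\pmod{31}.$$
This agrees with the value obtained in [GGL] by Kedlaya's algorithm.

## References

These are cited for credit only. The proof relies on just the classical facts listed in §1.

- **[An]** G. W. Anderson, *Kronecker–Weber plus epsilon*, Duke Math. J. 114 (2002).
- **[Da]** P. Das, *Algebraic gamma monomials and double coverings of cyclotomic fields*, Trans. Amer. Math. Soc. 352 (2000).
- **[De]** P. Deligne, *Hodge cycles on abelian varieties*, in Lecture Notes in Math. 900, Springer, 1982.
- **[GGL]** A. Gallese, H. Goodson and D. Lombardo, *Monodromy groups and exceptional Hodge classes, I: Fermat Jacobians*, arXiv, 2024.
- **[KO]** N. Koblitz and A. Ogus, appendix to P. Deligne, *Valeurs de fonctions L et périodes d'intégrales*, Proc. Sympos. Pure Math. 33, Part 2 (1979).
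- **[Ku]** D. Kubert, *The universal ordinary distribution*, Bull. Soc. Math. France 107 (1979).
- **[We]** A. Weil, *Jacobi sums as "Grössencharaktere"*, Trans. Amer. Math. Soc. 73 (1952).
- **[Ya]** K. Yamamoto, *On a conjecture of Hasse concerning multiplicative relations of Gaussian sums*, J. Combin. Theory 1 (1966).
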